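\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newcommand{\Ellora}{\textsc{Ellora}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hoare}[3]{\{#1\}\;#2\;\{#3\}}
\newcommand{\asn}{\leftarrow}
\newcommand{\rnd}{\stackrel{\$}{\leftarrow}}
\newcommand{\skp}{\mathbf{skip}}
\newcommand{\abort}{\mathbf{abort}}
\newcommand{\ift}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\ifte}[3]{\ift{#1}{#2}\ \mathbf{else}\ #3}
\newcommand{\while}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\rn}[1]{[\textsc{#1}]}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\pre}{\mathsf{wp}}
\newcommand{\Is}{\mathsf{Is}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\gen}{\mathsf{gen}}
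\newcommand{\coin}{\mathsf{coin}}
\newcommand{\go}{\mathit{go}}

\begin{document}
\title{Complete Assertion-Based Logics for\\ Probabilistic Programs with Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The program logic \Ellora{} of Barthe et al.\ specifies probabilistic programs
by assertions on distributions. Its completeness proof takes arbitrary sets of
distributions as assertions, and does not cover adversaries. We give a logic
over the concrete assertion syntax of \Ellora{} that is sound and complete in
the sense of Cook for programs with loops, mutual recursion, discrete or
continuous sampling, and adaptive adversaries from any class. Its rules have no
closedness or termination side conditions.

The intermediate assertions of this logic may mention the adversary's strategy.
For non-recursive programs we determine exactly what is lost when they may not.
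A judgment is then provable in some sound compositional system if and only if it
stays valid when each call site runs its own adversary, and one finite system
proves all such judgments. This system is complete when each adversary is called
from a single site, while no compositional system of this kind is complete in
general.
\end{abstract}

\section{Introduction}

Deductive systems for probabilistic programs come in two kinds.
\emph{Expectation-based} systems \cite{Kozen85,MM05} transform real-valued
functions on states, and have a finite syntax that is complete for discrete
loops \cite{BKKM21}. \emph{Assertion-based} systems, which go back to Ramshaw
\cite{Ramshaw79}, use predicates on distributions, so one judgment can state
independence or an entire output law. \Ellora{} \cite{Ellora} is a logic of the
second kind. It has rules for loops and for \emph{adversaries}, unknown
procedures that may query oracles. Its main result, soundness and relative
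completeness, leaves four gaps.
\begin{description}
\item[Semantic assertions.] Completeness is proved for an abstract logic in
which every set of distributions is an assertion. It is not proved for the
concrete syntax. Expressiveness of assertion languages for probabilistic loops
was raised in \cite{HV02} and listed as open in \cite{Zil24}. The completeness
theorem of Sun et al.\ \cite{SSBC24} treats loops with finite sampling, without
procedures or adversaries.
\item[Semantic side conditions.] The loop rules ask for closure under limits or
for termination. These are not implications between assertions.
\item[Adversaries.] The completeness argument has no case for adversary calls.
Moreover, the adversary rule as printed is unsound (\S\ref{sec:system}).
\item[Restricted programs.] Sampling is discrete and recursion is excluded.
\end{description}
This suggests two questions.
\begin{enumerate}
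\item Is there a logic over the concrete syntax that is complete for all
programs, relative only to implications between assertions \cite{Cook78}?
\item Can such a logic be compositional while its assertions make no reference
to the adversary's code?
\end{enumerate}
We answer the first question positively. The answer to the second is negative,
and we identify exactly which judgments such logics can prove.

\paragraph{\textbf{A complete logic.}}
We model an adversary by an unknown distribution symbol, its \emph{strategy},
which assertions may mention. Loops and recursion are handled by a limit
assertion that can be written in the existing syntax. The logic is sound and
relatively complete for every class of adversaries
(Theorems~\ref{thm:sound} and~\ref{thm:complete}). If a specification quantifies
only over integers and does not split distributions, then its proof needs only
implications of the same kind.

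\paragraph{\textbf{Anonymous adversaries.}}
Call an assertion \emph{anonymous} if it does not mention strategies, and call a
judgment \emph{site-wise valid} if it holds even when different call sites run
different strategies. Theorem~\ref{thm:anon} shows that site-wise validity is
the exact reach of compositional reasoning with anonymous assertions. The upper
bound allows semantic assertions and infinitary rules. The lower bound uses
concrete assertions and one more loop rule, which treats all iterations at once
and so retains the fact that they run the same strategy.

\paragraph{\textbf{Continuous distributions.}}
Both results extend to real-valued variables and Borel sampling
(Theorem~\ref{thm:cont}). Until \S\ref{sec:cont}, all distributions are discrete.

\section{Mathematical Preliminaries}

A \emph{sub-distribution} on a countable set $A$ is a map $\mu:A\to[0,1]$ of
\emph{weight} $|\mu|=\sum_a\mu(a)\le1$. Sums and order are pointwise, $\delta_a$
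is the point mass at $a$, and $\mu_{|E}$ is the restriction of $\mu$ to $E$.
Monotone convergence gives the following.

\begin{lemma}\label{lem:mono}
If $\mu_n$ increases pointwise to a sub-distribution $\mu$, then $\mu-\mu_n$ is
a sub-distribution and $|\mu-\mu_n|\to0$.
\end{lemma}

We use the usual codings of arithmetic \cite{Simpson}. Natural numbers code
tuples, lists, rationals, and bounded open intervals with rational endpoints.
The letters $U,V$ range over such intervals, and $\overline V$ is the closure of
$V$. We fix a Borel surjection $z\mapsto(z_j)_{j\in\NN}$ from $\RR$ onto
$\RR^\NN$ that is definable in $(\RR,\NN,+,\times,<)$. One real can then code a
sub-distribution, or countably many of them.

A family of reals $(a_i)$ is \emph{arithmetical} in some given relations if
``$a_i\in U$'' can be defined from them with quantifiers over $\NN$. Arithmetical
families are closed under $+$, $-$, $\times$, finite products of varying length,
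limits and series. Comparisons and absolute convergence are definable in the same
way. Indeed, each of these operations is described by finite lists of rational
approximations.

\section{Programs and Assertions}\label{sec:programs}

\paragraph{Programs.}
Variables range over $\NN$, and statements are given by
\begin{align*}
s::={}&\skp\mid\abort\mid x\asn e\mid x\rnd g(e)\mid s;s\\
&\mid\ifte{e}{s}{s}\mid\while{e}{s}\mid p .
\end{align*}
Here $p$ ranges over finitely many procedure names, whose bodies $B_p$ may be
mutually recursive. Arguments, results and local variables are macros; recursive
calls save them in a stack variable. We abbreviate $\ifte{e}{s}{\skp}$ to
$\ift{e}{s}$.

A distribution symbol $g$ denotes a map from $\NN$ to sub-distributions on
$\NN$. It is either \emph{known}, with a fixed meaning, or \emph{unknown}. We
write $\sigma$ for unknown symbols and call their meanings \emph{strategies}. A
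\emph{class} $\CC$ is any nonempty set of interpretations of the unknown symbols.

\paragraph{Semantics.}
Fix an interpretation and a finite nonempty set $X$ of variables containing all
those in use. Memories are identified with their codes in $\NN$. A statement
acts on sub-distributions over memories as usual \cite{Kozen85,Ellora}:
\begin{gather*}
\sem{\skp}\mu=\mu,\qquad \sem{\abort}\mu=0,\qquad
\sem{s_1;s_2}\mu=\sem{s_2}(\sem{s_1}\mu),\\
\sem{x\asn e}\mu=\textstyle\sum_m\mu(m)\,\delta_{m[x:=e(m)]},\\
\sem{x\rnd g(e)}\mu=\textstyle\sum_{m,v}\mu(m)\,g(e(m))(v)\,\delta_{m[x:=v]},\\
\sem{\ifte{e}{s_1}{s_2}}\mu=\sem{s_1}(\mu_{|e})+\sem{s_2}(\mu_{|\neg e}).
\end{gather*}
For $W=\while{e}{s}$, put $W_n=(\ift{e}{s})^n;\ift{e}{\abort}$. Then
\begin{equation}\label{eq:loop}
\sem{W}\mu=\sup_n\sem{W_n}\mu=\sum_n(\mu_n)_{|\neg e},
\qquad\mu_0=\mu,\quad\mu_{n+1}=\sem{s}((\mu_n)_{|e}).
\end{equation}
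The semantics $\sem{\cdot}_d$ with calls cut at depth $d$ obeys the same
equations, with $\sem{p}_0=0$ and $\sem{p}_{d+1}=\sem{B_p}_d$. Finally,
$\sem{p}=\sup_d\sem{p}_d$.

\paragraph{Semantics of Adversaries.}
An adversary $a$ has oracles $f_1,\dots,f_k$, an unknown symbol $\sigma_a$, and
a private variable $h$, which it may share with other adversaries. We read $h$
as a triple $\langle\mathit{tag},\mathit{val},\mathit{state}\rangle$. With local
variables $\go$ and $y$, the call $x\asn a(e)$ stands for
\[
\begin{array}{l}
h\asn\langle0,e,h\rangle;\ \go\asn1;\\
\while{\go}{\big(}\,h\rnd\sigma_a(h);\\
\qquad\ift{\mathit{tag}=i\in\{1,\dots,k\}}{(y\asn f_i(\mathit{val});\ h\asn\langle1,y,h\rangle)}\
\mathbf{else}\ \go\asn0\,\big);\\
x\asn\mathit{val},
\end{array}
\]
where the case distinction on $i$ is a finite cascade of conditionals.

In \Ellora{} an adversary is a piece of code. Such code induces a strategy:
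resume from the control point and local memory stored in $h$, and run up to the
next query or return. Thus the adversaries of \Ellora{} form one class $\CC$.
All strategies, terminating code, polynomial-time code and code with a query
bound form others. Demonic choice is obtained by passing the memory, or a
recorded history, to $\sigma$. An oblivious scheduler is obtained by passing only
a counter.

\paragraph{Assertions.}
We use the two-level grammar of \cite{Ellora}:
\begin{align*}
\tilde e&::=x\mid v\mid\ind{\phi}\mid\EE_{v\sim g(\tilde e)}[\tilde e]\mid o(\tilde e,\dots,\tilde e)
&\phi&::=\tilde e\bowtie\tilde e\mid FO(\phi)\\
t&::=v\mid o(t,\dots,t)\mid\EE[\tilde e]
&\eta&::=t\bowtie t\mid\eta\oplus\eta\mid FO(\eta).
\end{align*}
Here ${\bowtie}\in\{=,<,\le\}$, logical variables $v$ have sort $\NN$ or $\RR$,
and $FO$ stands for connectives and quantifiers. The operators $o$ are
arbitrary, provided that they include $+,-,\times$, exponentiation on $\NN$, the
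coding functions, the functions used in programs, and the mass functions of the
distribution symbols.

The \emph{outer expectation} $\EE[\tilde e]$ is taken in the current
sub-distribution. An expectation that does not converge absolutely has value
$0$. The assertion $\eta_1\oplus\eta_2$ holds in $\mu$ if $\mu=\mu_1+\mu_2$ for
some $\mu_i$ satisfying $\eta_i$. We write $\Pr[\phi]$ for $\EE[\ind\phi]$ and
$\square\phi$ for $\Pr[\neg\phi]=0$.

\begin{definition}
An assertion without $\oplus$ is
\begin{itemize}
\item \emph{pure} if it has no outer expectation;
\item \emph{plain} if all its outer expectations have the form $\Pr[\phi]$;
\item \emph{first-order} if all its logical variables have sort $\NN$, and its
only operators with real arguments are $+,-,\times$.
\end{itemize}
\end{definition}

Satisfaction of $\eta$ depends only on the marginal of $\mu$ on the variables of
$\eta$. In the induction step for $\oplus$, a splitting of the marginal lifts to
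$\mu$ proportionally. The choice of $X$ is therefore immaterial.

Let $\pi_j$ be the probability that the memory on $X$ has code $j$. An
\emph{atom} is an assertion $\pi_j\in U$, where $j$ and $U$ are variables. Put
\[
\Is_X(z)\ \triangleq\ (z\text{ codes a sub-distribution})\wedge\forall j.\ \pi_j=z_j .
\]
The next two lemmas are proved in Appendix~\ref{app:def}.

\begin{lemma}[Normal form]\label{lem:nf}
For every $\eta$ there is a pure formula $\eta[z]$ which states that $z$ codes a
sub-distribution satisfying $\eta$. Moreover, $\eta$ is equivalent to an
assertion built from atoms and pure formulas by $\wedge,\vee,\forall,\exists$.
The latter can be taken first-order if $\eta$ is.
\end{lemma}

\begin{lemma}[Expressiveness]\label{lem:wp}
For every $s$ there is a first-order assertion, written $\pre_s(j)\in U$, that
holds in $\mu$ iff $(\sem{s}\mu)(j)\in U$. The same is true for $\sem{s}_d$ and
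for the approximations $W_n$ of a loop, with $d$ and $n$ as further free
variables.
\end{lemma}

\section{Proof System}\label{sec:system}

\paragraph{Judgments and Proof Rules.}
Fix a class $\CC$. We write $\models\eta$ if $\eta$ holds for every
interpretation in $\CC$, every valuation and every sub-distribution.

\begin{definition}
A judgment $\hoare{\eta}{s}{\eta'}$ is \emph{valid} if, for every interpretation
in $\CC$ and every valuation, $\sem{s}\mu$ satisfies $\eta'$ whenever $\mu$
satisfies $\eta$.
\end{definition}

\begin{figure}[t]
\begin{mathpar}
\inferrule*[right=Conseq]
{\models\eta_0\Rightarrow\eta_1\\\hoare{\eta_1}{s}{\eta_2}\\\models\eta_2\Rightarrow\eta_3}
{\hoare{\eta_0}{s}{\eta_3}}
\and
\inferrule*[right=Pure]{\theta\text{ pure}}{\hoare{\theta}{s}{\theta}}
\and
\inferrule*[right=Bool]
{\hoare{\eta_1}{s}{\eta_1'}\\\hoare{\eta_2}{s}{\eta_2'}\\{\circ}\in\{\wedge,\vee\}}
{\hoare{\eta_1\circ\eta_2}{s}{\eta_1'\circ\eta_2'}}
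\and
\inferrule*[right=Quant]
{\hoare{\eta}{s}{\eta'}\\\mathsf{Q}\in\{\forall,\exists\}}
{\hoare{\mathsf{Q}v.\,\eta}{s}{\mathsf{Q}v.\,\eta'}}
\and
\inferrule*[right=Skip]{ }{\hoare{\eta}{\skp}{\eta}}
\and
\inferrule*[right=Abort]{ }{\hoare{\eta}{\abort}{\square\bot}}
\and
\inferrule*[right=Assgn]{\eta\text{ plain}}{\hoare{\eta[x:=e]}{x\asn e}{\eta}}
\and
\inferrule*[right=Sample]{\eta\text{ plain}}{\hoare{\mathcal P_x^{g(e)}(\eta)}{x\rnd g(e)}{\eta}}
\and
\inferrule*[right=Seq]
{\hoare{\eta_0}{s_1}{\eta_1}\\\hoare{\eta_1}{s_2}{\eta_2}}
{\hoare{\eta_0}{s_1;s_2}{\eta_2}}
\and
\inferrule*[right=Cond]
{\hoare{\eta_1\wedge\square e}{s_1}{\eta_1'}\\\hoare{\eta_2\wedge\square\neg e}{s_2}{\eta_2'}}
{\hoare{(\eta_1\wedge\square e)\oplus(\eta_2\wedge\square\neg e)}{\ifte{e}{s_1}{s_2}}{\eta_1'\oplus\eta_2'}}
\and
\inferrule*[right=While]
{\hoare{I(n)}{\ift{e}{s}}{I(n+1)}\\\hoare{I(n)}{\ift{e}{\abort}}{J(n)}}
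{\hoare{I(0)}{\while{e}{s}}{\Lim_n\,J(n)}}
\and
\inferrule*[right=Rec]
{\text{for each procedure }q:\\\\
\hoare{P_q(0)}{\abort}{Q_q(0)}\\\Gamma\vdash\hoare{P_q(d+1)}{B_q}{Q_q(d+1)}}
{\hoare{\forall d.\,P_p(d)}{p}{\Lim_d\,Q_p(d)}}
\end{mathpar}
\caption{Proof rules}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules. Those for basic statements, sequences
and conditionals come from \Ellora. The operator $\mathcal P_x^{g(e)}$ replaces
each $\Pr[\phi]$ by $\EE[\EE_{v\sim g(e)}[\ind{\phi[x:=v]}]]$, with $v$ fresh. It
applies to unknown symbols too, and this is how strategies enter assertions.

The rules for loops and recursion use the assertion
\[
\Lim_n\,J(n)\ \triangleq\ \forall k.\ \exists n\ge k.\ \big(J(n)\oplus(k\cdot\Pr[\top]\le1)\big).
\]
It says that $J(n)$ holds for arbitrarily large $n$ after an arbitrarily small
weight is discarded. This assertion replaces the closedness conditions of
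\Ellora.

In \rn{Rec}, $\Gamma$ consists of the hypotheses $\hoare{P_q(d)}{q}{Q_q(d)}$, one
for each procedure $q$. A derivation from $\Gamma$ may not use \rn{Rec}, quantify
$d$ by \rn{Quant}, or use $d$ as the counter of \rn{While}. Any other variable
$v$ of a derived judgment can be instantiated by a pure term $t$ not containing
$v$: conjoin $v=t$ by \rn{Pure} and \rn{Bool}, quantify $v$ existentially, and
apply \rn{Conseq}.

\paragraph{Adversary Calls.}
A call to an adversary is verified by applying \rn{While} to its definition, so
each oracle is analyzed under a guard on $h$. This guard is missing from the rule
\rn{Adv} printed in \cite{Ellora}. For a constant invariant $\eta$, that rule
derives $\hoare{\eta}{x\asn a(e)}{\eta}$ when every oracle call preserves $\eta$,
and $\eta$ is downward closed, closed under pointwise limits, and independent of
$x$ and of the adversary's variables.

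To see that this fails, let the only oracle sample a fair bit $b$ and return it,
and let $\eta$ be $\Pr[b=1]\le1/2$. All the premises hold; closure under limits
is Fatou's lemma. Start from a memory with $b=0$. An adversary that queries once,
and once more if the answer is $0$, ends with $\Pr[b=1]=3/4$.

\paragraph{Soundness and Relative Completeness.}
The first theorem is proved in Appendix~\ref{app:sound}.

\begin{theorem}[Soundness]\label{thm:sound}
For every class $\CC$, every derivable judgment is valid.
\end{theorem}

For completeness it suffices to derive one judgment per statement, namely
\[
\mathrm{El}(s):\qquad\hoare{\pre_s(j)\in U}{s}{\pi_j\in U}.
\]
The next two lemmas are used in two modes. At top level, statements denote
$\sem{\cdot}$. In a derivation from $\Gamma$, statements and $\pre$ refer to
$\sem{\cdot}_d$, where $d$ is the variable of \rn{Rec}, and ``valid'' means valid
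for each value of $d$. All bound variables are chosen distinct from $d$.

\begin{lemma}\label{lem:lift}
If $\mathrm{El}(s)$ is derivable, so is every valid judgment
$\hoare{\eta}{s}{\eta'}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nf} and \rn{Conseq}, assume that $\eta'$ is in normal form.
Obtain $\eta^*$ by replacing each atom $\pi_j\in U$ with $\pre_s(j)\in U$. Then
$\eta^*$ holds in $\mu$ iff $\eta'$ holds in $\sem{s}\mu$, so
$\models\eta\Rightarrow\eta^*$. We derive $\hoare{\eta^*}{s}{\eta'}$ by induction
on $\eta'$. Atoms use instances of $\mathrm{El}(s)$, and the other cases use
\rn{Pure}, \rn{Bool} and \rn{Quant}. Conclude by \rn{Conseq}.\qed
\end{proof}

\begin{lemma}\label{lem:el}
If $\mathrm{El}(p)$ is derivable for every procedure name $p$, then
$\mathrm{El}(s)$ is derivable for every statement $s$.
\end{lemma}
\begin{proof}
By induction on $s$.
\begin{itemize}
\item For $\skp$, assignment and sampling, the rule applied to $\pi_j\in U$ gives
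a precondition equivalent to $\pre_s(j)\in U$. For $\abort$, the precondition is
equivalent to the pure formula $0\in U$, which we conjoin to \rn{Abort}.

\item For $s_1;s_2$, apply \rn{Seq} with the intermediate assertion
$\pre_{s_2}(j)\in U$. Both premises are valid, so they are derivable by the
induction hypothesis and Lemma~\ref{lem:lift}.

\item For $\ifte{e}{s_1}{s_2}$, apply \rn{Cond} with
$\eta_i=(\pre_{s_i}(j)\in U_i)$ and $\eta_i'=(\pi_j\in U_i)$. Conjoin the pure
formula $U_1+U_2\subseteq U$ and quantify $U_1,U_2$ existentially. The resulting
postcondition implies $\pi_j\in U$. The resulting precondition follows from
$\pre_s(j)\in U$. Indeed, the output mass at $j$ is a sum $r_1+r_2$ of the
contributions of the two branches, and if it lies in the open interval $U$, then
small enough intervals $U_i\ni r_i$ satisfy $U_1+U_2\subseteq U$.

\item For $W=\while{e}{s}$, take
\begin{align*}
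I(n)&\triangleq\forall i.\ \big(n+i\ge N\Rightarrow\pre_{W_i}(j)\in V\big),\\
J(n)&\triangleq(n\ge N\Rightarrow\pi_j\in V).
\end{align*}
The premises of \rn{While} are valid, because $W_{i+1}=(\ift{e}{s});W_i$ and
$W_0=\ift{e}{\abort}$. They are derivable by the induction hypothesis, the cases
above and Lemma~\ref{lem:lift}. Now $\Lim_nJ(n)$ puts $\pi_j$ within $1/k$ of $V$
for all large $k$, so it implies $\pi_j\in\overline V$. Conjoin
$\overline V\subseteq U$ and quantify $N,V$ existentially. This gives
\[
\hoare{\exists N,V.\ \overline V\subseteq U\wedge\forall i\ge N.\ \pre_{W_i}(j)\in V}{W}{\pi_j\in U}.
\]
By \eqref{eq:loop}, the precondition follows from $\pre_W(j)\in U$.\qed
\end{itemize}
\end{proof}

\begin{theorem}[Relative completeness]\label{thm:complete}
For every class $\CC$, every valid judgment has a finite derivation. If its two
assertions are first-order, then every assertion in the derivation can be taken
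equivalent to an explicit first-order one. In that case only first-order
implications are needed.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:el}, it remains to derive $\mathrm{El}(p)$
at top level. Write $\pre_{q,d}$ for the depth-$d$ version of $\pre_q$, and put
\[
P_q(d)\triangleq(d\ge N\Rightarrow\pre_{q,d}(j)\in V),\qquad
Q_q(d)\triangleq(d\ge N\Rightarrow\pi_j\in V).
\]
The premises of \rn{Rec} about $\abort$ are valid since $\sem{q}_0=0$, and hence
derivable. Instantiating $N$ by $0$ in $\Gamma$ gives $\mathrm{El}(q)$ in the
depth-$d$ mode. By the two lemmas, every judgment valid in that mode is derivable
from $\Gamma$. This includes $\hoare{P_q(d+1)}{B_q}{Q_q(d+1)}$, since
$\sem{B_q}_d=\sem{q}_{d+1}$. So \rn{Rec} applies. As $\sem{p}_d$ increases to
$\sem{p}$, we obtain $\mathrm{El}(p)$ exactly as in the case of loops.

For a first-order judgment, the construction introduces no real variable, and it
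introduces $\oplus$ in three forms only.
\begin{itemize}
\item In the precondition of \rn{Cond} the splitting is forced. It is eliminated
by restricting the expectations of $\eta_1$ to $e$ and those of $\eta_2$ to
$\neg e$.
\item The assertion $(\pi_j\in U_1)\oplus(\pi_j\in U_2)$ says that some
$r\in[0,\pi_j]$ satisfies $r\in U_1$ and $\pi_j-r\in U_2$.
\item The body of $\Lim_n$ says that $n<N$, or that some $r\in[0,\pi_j]$
satisfies $kr\le1$ and $\pi_j-r\in V$.
\end{itemize}
In the last two cases, the existence of $r$ means that three intervals meet.
This is a comparison of their endpoints.\qed
\end{proof}

The assumed implications cannot be dispensed with, since
$\hoare{\eta}{\skp}{\eta'}$ is valid iff $\models\eta\Rightarrow\eta'$.

\section{Anonymous Adversaries}\label{sec:anon}

The assertions of \Ellora{} are properties of the state alone, whereas the
derivations above mention strategies. We now determine how far this can be
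avoided. As in \cite{Ellora}, programs in this section are non-recursive, and we
inline all procedure calls.

\paragraph{Sites and Compositional Systems.}
An assertion is \emph{anonymous} if it contains no unknown symbol. It may still
mention the private variable $h$. We add a known symbol $\gen(w,u)$, which
denotes the $u$-th sub-distribution coded by the real $w$, or $0$ if there is
none. Every strategy has the form $\gen(w,\cdot)$. We assume that
$\CC=\prod_\sigma\CC_\sigma$, where
\[
\CC_\sigma=\{\gen(w,\cdot)\mid\Adm_\sigma(w)\}\neq\emptyset
\]
for an anonymous pure formula $\Adm_\sigma$. For instance, $\CC_\sigma$ may
contain all strategies, all lossless ones, or those induced by code over a finite
signature.

\begin{definition}
A \emph{site} is an occurrence of a statement $x\rnd\sigma(e)$ with $\sigma$
unknown. A judgment with anonymous assertions is \emph{site-wise valid} if it
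holds whenever each site is given its own strategy from $\CC_\sigma$. A statement
is \emph{linear} if no unknown symbol has two sites in it.
\end{definition}

Site-wise validity implies validity, and the two agree on linear statements. An
adversary call contributes one site for its own symbol, however many queries it
makes. A site inside a loop keeps its strategy across iterations.

\begin{definition}\label{def:comp}
An \emph{anonymous compositional system} may use as assertions any predicates on
valuations and sub-distributions that do not depend on the interpretation. It
consists of:
\begin{enumerate}
\item any set of axioms about linear statements;
\item rule schemes with a conclusion about one of $S$, $S_1;S_2$,
$\ifte{e}{S_1}{S_2}$ and $\while{e}{S}$. The premises, possibly infinitely many,
are about statements built from these metavariables and site-free code. Side
conditions are arbitrary, but may depend on the metavariables only through the
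variables that they read and write.
\end{enumerate}
It is \emph{sound} if its axioms are valid and all instances of its schemes
preserve validity, including instances that use further known distributions.
\end{definition}

The first clause accommodates any sound rule for an adversary call whose oracles
are ordinary code.

\paragraph{Proof Rules.}
Our \emph{anonymous logic} uses only anonymous concrete assertions. It has the
rules of Figure~\ref{fig:rules}, without \rn{Rec} and with \rn{Sample} restricted
to known symbols, and two more:
\begin{mathpar}
\inferrule*[right=Move]{\eta\text{ plain}\\w\text{ fresh}}
{\hoare{\forall w.\ \Adm_\sigma(w)\Rightarrow\mathcal P_x^{\gen(w,e)}(\eta)}{x\rnd\sigma(e)}{\eta}}
\and
\inferrule*[right=Occ]
{\hoare{P}{(\ifte{e}{s}{\abort});\,c\asn c+1}{Q}\\\\
\models\Big(\eta\langle2\cdot\ind{c=0}\rangle\wedge
\forall v.\big(P\Rightarrow Q\langle2\cdot\ind{c>0}\rangle\big)\Big)
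\Rightarrow\eta'\langle2^{c+1}\cdot\ind{\neg e}\rangle}
{\hoare{\eta}{\while{e}{s}}{\eta'}}
\end{mathpar}
In \rn{Occ}, the assertions $\eta,\eta',Q$ are plain, and the program variable
$c$ does not occur in $e,s,\eta,\eta'$. The assertion $\eta\langle\psi\rangle$
replaces each $\Pr[\phi]$ by $\EE[\psi\cdot\ind\phi]$, so it evaluates $\eta$ on
the measure reweighted by $\psi$.

The rule places all iterations side by side in one sub-distribution, indexed by
$c$, and runs the body once. Let $T$ be the statement in its first premise.

\begin{lemma}\label{lem:occ}
Fix a strategy for each site of $W=\while{e}{s}$, and a sub-distribution $\mu$
on memories without $c$. There is exactly one sub-distribution $\omega$ with
\[
2\,\omega_{|c=0}=\mu\otimes\delta_0\qquad\text{and}\qquad2\,\omega_{|c>0}=\sem{T}\omega .
\]
Reweighting $\omega$ by $2^{c+1}\cdot\ind{\neg e}$ and forgetting $c$ gives
$\sem{W}\mu$.
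\end{lemma}
\begin{proof}
Write $\omega=\sum_n\omega_n\otimes\delta_n$. The equations say that
$2\omega_0=\mu$ and $2\omega_{n+1}=\sem{s}((\omega_n)_{|e})$. Their only solution
is $\omega_n=2^{-n-1}\mu_n$, with $\mu_n$ as in \eqref{eq:loop}. Its total weight
is at most $1$, and the last claim is \eqref{eq:loop}.\qed
\end{proof}

\paragraph{Soundness, Completeness and Optimality.}
Fix $X$ containing the variables of $s$. Let $\Out_{X,s}(z)$ state that the
current sub-distribution is $\sem{s}\mu$ for the $\mu$ coded by $z$ and some
site-wise choice of strategies. By Appendix~\ref{app:def}, this is a plain
anonymous assertion of the form $\exists z'.\ \Is_X(z')\wedge\theta(z,z')$ with
$\theta$ pure.

\begin{theorem}[Exact power of anonymous reasoning]\label{thm:anon}
For a non-recursive program and anonymous concrete assertions, the following are
equivalent:
\begin{enumerate}
\item the judgment is derivable in the anonymous logic;
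\item it is derivable in some sound anonymous compositional system;
\item it is site-wise valid.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The rules have the form required by
Definition~\ref{def:comp}, and they are sound by Appendix~\ref{app:sound}.

$(2)\Rightarrow(3)$. We argue by induction on the derivation. Axioms are valid
and concern linear statements, so they are site-wise valid. Consider an instance
of a scheme, and give each site of its conclusion a strategy. At each site of the
statements substituted for the metavariables, replace the unknown symbol by a
known symbol that denotes the chosen strategy. This changes neither the
assertions nor the variables read and written, so we obtain another instance of
the scheme. Its premises are valid, because the original premises are site-wise
valid. Hence its conclusion is valid. The strategies were arbitrary, so the
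original conclusion is site-wise valid.

$(3)\Rightarrow(1)$. It suffices to derive, for every $X$ containing the
variables of $s$,
\begin{equation}\label{eq:char}
\hoare{\Is_X(z)}{s}{\Out_{X,s}(z)}.
\end{equation}
Indeed, let $\hoare{\eta}{s}{\eta'}$ be site-wise valid, let $X$ contain its
variables, and let $z$ be fresh. Conjoin the pure formula $\eta[z]$ to
\eqref{eq:char} and quantify $z$ existentially. The new precondition is
equivalent to $\eta$, and the new postcondition implies $\eta'$.

We prove \eqref{eq:char} by induction on $s$. By the previous paragraph, we may
use all site-wise valid judgments about the constituents of $s$.
\begin{itemize}
\item For $\skp$, assignments, known samplings and sites, the rules give the
weakest precondition of a plain assertion. For $\abort$, conjoin to \rn{Abort}
the pure formula stating that $z$ is a code.

\item For $s_1;s_2$, use the intermediate assertion $\Out_{X,s_1}(z)$. The second
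premise is site-wise valid, because $s_1$ and $s_2$ have disjoint sets of sites.

\item For a conditional, let $\mu$ be coded by $z$. Let $\eta_1,\eta_2$ describe
$\mu_{|e},\mu_{|\neg e}$, and let $\eta_1',\eta_2'$ describe the possible outputs
of the two branches on them. The branches have disjoint sets of sites, so
$\eta_1'\oplus\eta_2'$ implies $\Out_{X,s}(z)$.

\item For a loop $W$, choose $c\notin X$ and put $Y=X\cup\{c\}$. Apply \rn{Occ}
with
\[
\eta=\Is_X(z),\quad P=\Is_Y(v),\quad Q=\Out_{Y,T}(v),\quad\eta'=\Out_{X,W}(z).
\]
The first premise is derivable by the induction hypothesis for the body and the
cases above. For the second, let $\omega$ satisfy the antecedent, and let $\mu$
be coded by $z$. The first conjunct gives
$2\,\omega_{|c=0}=\mu\otimes\delta_0$. Instantiate $v$ by a code of $\omega$. The
second conjunct then gives $2\,\omega_{|c>0}=\sem{T}\omega$ for some choice of
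strategies at the sites of $T$, which are the sites of $W$. By
Lemma~\ref{lem:occ}, the reweighted measure has marginal $\sem{W}\mu$ for that
choice. So it satisfies $\eta'$.\qed
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:anon}
The anonymous logic is relatively complete for linear programs. On the other
hand, suppose that the class contains the adversaries ``return $0$'' and
``return $1$''. Then no sound anonymous compositional system is complete for all
programs.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second, let $a$ have no oracles, and
consider
\[
\hoare{\top}{b\rnd\coin;\ \ifte{b}{x\asn a(0)}{x\asn a(0)}}{\Pr[x=b]\le1/2}.
\]
Both branches run the same adversary on data independent of the fair bit $b$, so
the judgment is valid. If the first site returns $1$ and the second returns $0$,
then $x=b$ surely. So the judgment is not site-wise valid.\qed
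\end{proof}

Thus no change to the adversary rule alone can make an anonymous compositional
logic complete. The information is lost at the conditional, where nothing records
that both branches face the same adversary.

\section{Continuous Distributions}\label{sec:cont}

We now allow program variables of sort $\RR$. Operators are Borel functions, and
distribution symbols, known or unknown, are Borel sub-probability kernels. Mass
functions are replaced by operators that give the mass of a rational half-open
interval. State assertions $\phi$ quantify only over $\NN$, so state expressions
are Borel in the memory. Probabilistic assertions $\eta$ still quantify over both
sorts. They are interpreted on Borel sub-probability measures, and the semantics
of programs is given by the same equations, with integrals.

For \S\ref{sec:anon}, the parameter $w$ of $\gen$ is now a Borel code
\cite{Simpson,Kechris} for the map sending $u$ to its list of interval masses.
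The set of such codes and their evaluation are definable in second-order
arithmetic. We only apply $\gen$ to a logical variable $w$, so it suffices that
$\gen(w,\cdot)$ is a Borel kernel for each $w$.

\begin{theorem}\label{thm:cont}
In this setting, Theorem~\ref{thm:sound}, the first sentence of
Theorem~\ref{thm:complete}, Theorem~\ref{thm:anon} and Corollary~\ref{cor:anon}
hold with the same rules.
\end{theorem}
\begin{proof}
Enumerate as $(R_j)$ the \emph{boxes}: products of singletons of $\NN$ and
bounded half-open rational intervals, together with the empty set. Redefine
$\pi_j$ as the probability of $R_j$, and let $z$ code $\mu$ if $z_j=\mu(R_j)$ for
all $j$. A code determines its measure.

Apart from definability, the earlier proofs use three facts. The first is that
$\pi_j$ is additive and bounded by the weight. The second is monotone
convergence, including Lemma~\ref{lem:mono}. The third is that a splitting of a
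marginal lifts to the measure, which now follows by taking Radon--Nikodym
densities. So it remains to define $\eta[z]$ and the semantics by pure formulas.

\emph{Codes.} A nonnegative sequence $z$ is a code iff it is finitely additive on
boxes, sums to at most $1$ on every finite disjoint family, and satisfies
$z_j=\sup\{z_i\mid\overline{R_i}\subseteq R_j\}$. These conditions are clearly
necessary. Conversely, the last one gives countable additivity by compactness,
and Carath\'eodory's theorem gives the measure. All three are definable.

\emph{Integrals.} An open set is a countable disjoint union of boxes. Hence the
measure of an open or closed set is definable from $z$ and from a real coding the
set. Every finite Borel measure on a Polish space is inner regular with respect
to closed sets \cite[\S17.C]{Kechris}. So, for a Borel function $f\ge0$,
\[
\int f\,d\mu=\sup\sum_i r_i\,\mu(C_i),
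\]
where the supremum ranges over finite disjoint families of closed sets $C_i$ and
rationals $r_i\ge0$ with $f\ge r_i$ on $C_i$. This is definable whenever the
graph of $f$ is. Splitting into positive and negative parts handles both outer
and inner expectations. The construction of $\eta[z]$ and the general normal form
in Appendix~\ref{app:def} now apply unchanged.

\emph{Semantics.} For finite $d$, unfold $s$ into a countable tree of finite
height. A loop has one child per iteration, and a call has its body as child,
with the depth bound decreased. Label each node with codes of an input and an
output measure, subject to the equations of \S\ref{sec:programs}. These equations
involve only integrals, restrictions and countable sums, so they are definable.
By induction on height, the input at the root determines a unique labelling, and
a single real codes it. Hence ``$z'$ codes $\sem{s}_d\mu$ for the $\mu$ coded by
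$z$'' is a pure formula, uniformly in $d$ and in the index of $W_n$. Taking the
limit in $d$ gives $\sem{s}$. This defines $\pre_s(j)\in U$, and also
$\Out_{X,s}$ after quantifying the strategy codes.\qed
\end{proof}

\section{Case Studies}

\paragraph{A Hidden Bit.}
The following is a first-order version of an example of Li et al.\ \cite{Elton}.
A fair bit $b$ is sampled. Then an adversary is called with two oracles: one
resamples $b$, the other negates it, and both return $0$. With
$r=\langle h,\go\rangle$, take the constant invariant
\[
I\triangleq\square(b\le1)\wedge\forall u.\ \Pr[b=0\wedge r=u]=\Pr[b=1\wedge r=u].
\]
It is preserved by sums, by restriction to events on $r$, by both oracles, and by
updates of $r$ that do not read $b$. So it is preserved by a guarded iteration.
Take $J\triangleq(\Pr[b=0]=\Pr[b=1])$. Since $\Lim_nJ$ implies $J$, rule
\rn{While} gives
\[
\hoare{\top}{b\rnd\coin;\ x\asn a(0)}{\Pr[b=0]=\Pr[b=1]}.
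\]
The invariant is anonymous and is not downward closed, and the adversary need not
terminate.

\paragraph{A Hidden Delay.}
Let $\CC$ contain all strategies, and consider
\[
\begin{array}{l}
t\asn0;\ \go\asn1;\\
\while{\go}{\big(b\rnd\coin;\ \ifte{b}{(x\rnd\sigma(0);\go\asn0)}{t\asn t+1}\big)}.
\end{array}
\]
From any input, the output satisfies
$\Pr[x=t]\le\sum_k2^{-k-1}\sigma(0)(k)\le1/2$. The program is linear, so this
bound is derivable anonymously. Rule \rn{Occ} is needed for it. The soundness
proofs of all other anonymous rules still work if a loop may change strategy at
each iteration, and an adversary with that power can achieve $x=t$ surely.

\section{Related Work}

\paragraph{Completeness.}
Our assertion syntax, our basic rules and the two premises of \rn{While} are
those of Barthe et al.\ \cite{Ellora}. Judgment \eqref{eq:char} is a concrete
form of their characteristic assertions, and of the most general formulas of
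classical Hoare logic \cite{AO19}. Den Hartog and de Vink \cite{HV02} prove
completeness without loops. Outcome Logic \cite{Zil24} is complete with semantic
assertions, and Zilken et al.\ \cite{ZBKW25} develop semantic distributional
invariants for samplers.

The closest syntactic results are by Batz et al.\ \cite{BKKM21}, for
expectations, and by Sun et al.\ \cite{SSBC24}, for assertions through a
weakest-preterm calculus. Both concern discrete programs without procedures or
adversaries. The coding of runs in Lemma~\ref{lem:wp} belongs to the same
tradition \cite{Cook78,BKKM21}. Indexing specifications of recursive procedures
by depth follows Olmedo et al.\ \cite{OKKM16}.

\paragraph{Adversaries.}
McIver and Morgan \cite{MM05} argued that assertions on distributions compose
badly with nondeterminism. Theorem~\ref{thm:anon} gives an exact version of this
obstacle for adversaries. There are logics for demonic choice \cite{ZKST25}, for
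oblivious schedulers \cite{opOL}, and for higher-order adversarial code
\cite{ABGGKS21,Elton}. The second also studies how control flow leaks randomness
to a scheduler. These logics offer features that ours lacks, such as separation
or higher-order state. We know of no completeness theorem for them that covers
adversaries.

\paragraph{Other Approaches.}
Describing a loop by a fixed-point equation on its expected visits goes back to
Sharir, Pnueli and Hart \cite{SPH84}. It underlies the occupation invariants of
Haase et al.\ \cite{Haase26}. Rule \rn{Occ} uses a discounted and time-stamped
form of this idea. In that form the equation has a unique solution, and a single
judgment about the body constrains every iteration.

\section{Conclusion and Perspectives}

Concrete assertions on distributions suffice for a complete logic of loops,
recursion and adversaries, provided that they may name the adversary. If they may
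not, compositional reasoning proves exactly the site-wise valid judgments. We
have not extended this second result to recursion, nor the first-order refinement
to continuous sampling. The proofs are not mechanized. As usual for relative
completeness, the invariants they construct rely on coding, and finding short
invariants remains a separate problem.

\appendix

\section{Soundness}\label{app:sound}

Fix an interpretation in $\CC$. For $D\in\NN$, call a judgment \emph{$D$-valid}
if it holds for $\sem{\cdot}_D$ under all valuations with $d=D$. Except for
\rn{Rec}, the arguments below show that the rules of Figure~\ref{fig:rules}
preserve $D$-validity as well as validity. This uses the restrictions on $d$ in
derivations from $\Gamma$.
\begin{itemize}
\item \rn{Conseq}, \rn{Bool}, \rn{Quant}, \rn{Skip}, \rn{Abort} and \rn{Seq}
follow from the definitions. For \rn{Pure}, a pure formula does not depend on the
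sub-distribution.

\item For \rn{Assgn} and \rn{Sample}, the expression substituted for $\Pr[\phi]$
has the same value before the statement as $\Pr[\phi]$ has after it. For sampling
this is Tonelli's theorem. A plain assertion depends on the state only through
these values. So the precondition is in fact the weakest one.

\item For \rn{Cond}, the only splitting that can witness the precondition is
$\mu=\mu_{|e}+\mu_{|\neg e}$. The outputs of the two branches witness the
postcondition.

\item For \rn{While}, let $\mu$ satisfy $I(0)$. By induction,
$\sem{(\ift{e}{s})^n}\mu$ satisfies $I(n)$, so $\sem{W_n}\mu$ satisfies $J(n)$.
By Lemma~\ref{lem:mono}, $\sem{W}\mu=\sem{W_n}\mu+\varepsilon_n$ with
$|\varepsilon_n|\to0$. Hence $\sem{W}\mu$ satisfies $\Lim_nJ(n)$.

\item For \rn{Rec}, we show by induction on $D$ that the judgments of $\Gamma$
are $D$-valid. For $D=0$ this is the premise about $\abort$. If they are
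$D$-valid, so is $\hoare{P_q(d+1)}{B_q}{Q_q(d+1)}$. Since
$\sem{B_q}_D=\sem{q}_{D+1}$, they are then $(D+1)$-valid. So if $\mu$ satisfies
$\forall d.\,P_p(d)$, then $\sem{p}_D\mu$ satisfies $Q_p(D)$ for every $D$.
Conclude by Lemma~\ref{lem:mono}, as for loops.

\item For \rn{Move}, instantiate $w$ by an admissible code of the actual strategy
and argue as for \rn{Sample}.

\item For \rn{Occ}, let $\mu$ satisfy $\eta$. We may forget $c$, which occurs
neither in the loop nor in $\eta,\eta'$. Take $\omega$ from Lemma~\ref{lem:occ}.
By its first equation, $\omega$ satisfies $\eta\langle2\cdot\ind{c=0}\rangle$.
For any value of $v$ such that $\omega$ satisfies $P$, the first premise shows
that $\sem{T}\omega=2\,\omega_{|c>0}$ satisfies $Q$. So $\omega$ satisfies the
antecedent of the second premise, and hence
$\eta'\langle2^{c+1}\cdot\ind{\neg e}\rangle$. By the lemma, this means that
$\sem{W}\mu$ satisfies $\eta'$.
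\end{itemize}

\section{Definability}\label{app:def}

\paragraph{Proof of Lemma~\ref{lem:nf}.}
By simultaneous induction, the value of a state expression and the truth of a
state assertion at memory $j$ are defined by pure formulas. A program variable is
a component of $j$, an indicator is a case distinction, and an inner expectation
is a series weighted by a mass function.

We define $\eta[z]$ by induction on $\eta$, always requiring that $z$ codes a
sub-distribution. An outer expectation becomes the series
$\sum_jz_j\,\tilde e(j)$. Connectives and quantifiers are kept, and
\[
(\eta_1\oplus\eta_2)[z]\triangleq
\exists z',z''.\ (\forall j.\ z_j=z_j'+z_j'')\wedge\eta_1[z']\wedge\eta_2[z''].
\]
No new unknown symbol is introduced. Now $\eta$ is equivalent to the normal form
\[
\exists z.\ \eta[z]\wedge\forall j,U.\ (z_j\notin U\vee\pi_j\in U).
\]

Suppose that $\eta$ is first-order. Its real-valued expressions are built by
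$+,-,\times$ and series from the $\pi_j$, indicators, and operators with natural
arguments. By induction they are arithmetical in atoms and pure first-order
formulas. So $\eta$ is equivalent to a combination of these by connectives and
quantifiers over $\NN$. Push negations inward, and remove them from atoms by
\[
\pi_j\notin U\iff\forall V.\ \big(\overline V\not\subseteq U\ \vee\
\exists V'.\ (V\cap V'=\emptyset\wedge\pi_j\in V')\big).
\]

\paragraph{Proof of Lemma~\ref{lem:wp}.}
A terminating run is a finite trace of configurations, so it is coded by a
natural number. The relation ``$\rho$ is a terminating run of $s$, with call
depth at most $d$, that ends in memory $j$'' is arithmetical in the operators of
the program. For $s=W_n$ this holds uniformly in $n$, and the depth bound may be
omitted. The \emph{weight} of $\rho$ is the product of the masses of its sampled
values. Unfolding the semantic equations gives
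\[
(\sem{s}_d\mu)(j)=\sum_\rho\mu(\mathrm{start}(\rho))\cdot\mathrm{weight}(\rho),
\]
where $\rho$ ranges over these runs. This is a series of finite products of the
$\pi_i$ and of masses. It is therefore arithmetical in them, which gives the
first-order assertion $\pre_s(j)\in U$.

\paragraph{The assertion $\Out$.}
In the same series, replace $\mu(i)$ by $z_i$, and use the symbol
$\gen(w_\ell,\cdot)$ at the $\ell$-th site. Let $\theta(z,z')$ state that $z$ is
a code, and that there are admissible $w_1,\dots,w_k$ for which the series equals
$z_j'$ for every $j$. This formula is pure and anonymous, and we set
$\Out_{X,s}(z)\triangleq\exists z'.\ \Is_X(z')\wedge\theta(z,z')$.

\end{document}
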